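\documentclass[10pt,reqno]{amsart}
\usepackage[margin=27truemm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bL}{\overline{\mathcal{L}}}
\newcommand{\bH}{\overline{\mathcal{H}}}
\newcommand{\bZ}{\overline{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\mot}{\mathfrak{m}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}

\title{Integral Expressions for MZVs in Terms of Symmetric MZVs}
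\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yasuda proved that symmetric multiple zeta values span all multiple zeta values over $\Q$. We prove an integral version. Modulo products, integer coefficients suffice unless the weight $k$ is a power of an odd prime $p$, and then the denominator $p$ suffices. Without products, the odd part of $k!$ is a common denominator. For motivic multiple zeta values, we show that the first bound is optimal in every weight, and that the least common denominator in the second statement grows factorially. We also give a closed formula, valid in every depth, for a multiple zeta value in terms of symmetric multiple zeta values and products.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An index is a tuple $\bk=(k_1,\dots,k_r)$ of positive integers. It has depth $r$ and weight $\wt(\bk)=k_1+\cdots+k_r$, and it is admissible if $k_r\geq2$ or $r=0$. An admissible index defines the multiple zeta value (MZV)
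\[
\zeta(\bk)=\sum_{0<n_1<\dots<n_r}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}.
\]
For an arbitrary index, let $\zeta^*(\bk)$ and $\zeta^{\sh}(\bk)$ be the constant terms of the stuffle and shuffle regularizations of \cite{IKZ06}. The symmetric multiple zeta values (SMZVs) of Kaneko and Zagier \cite{KZ} are
\begin{equation}\label{eq:def}
\zeta_S^{\bullet}(\bk)=\sum_{i=0}^{r}(-1)^{k_{i+1}+\cdots+k_r}\zeta^{\bullet}(k_1,\dots,k_i)\,\zeta^{\bullet}(k_r,\dots,k_{i+1})\qquad(\bullet\in\{*,\sh\}).
\end{equation}
All values at the empty index are $1$. The following theorem is our starting point.

\begin{thm}[Theorem 6.1 in \cite{Yas16}]\label{thm:Yasuda}
In each weight, the $*$-SMZVs and the MZVs span the same $\Q$-vector space.
\end{thm}

Kina \cite{Kin26} found a second proof, which leads to an algorithm with the following output.

\begin{thm}[Section 3 in \cite{Kin26}]\label{thm:Kina}
An MZV of weight $k$ and depth $d$ is a linear combination, with coefficients in $\frac1k\Z$, of $\sh$-SMZVs of depth $d$ or $k-d$ and of products of two $\sh$-regularized MZVs of total depth $d$.
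\end{thm}

Closed formulas are given there for $d=1$ and $d=2$. More recently, Seki \cite{Sek26a} showed that the SMZVs with indices $(k_1,\dots,k_r,2,1)$, $k_i\in\{2,3\}$, already span modulo $\zeta(2)$. Bachmann obtained a similar spanning set independently (see \cite{Sek26b}). These are results over $\Q$, and Seki observes that his expansions can have even denominators. For ordinary MZVs, in contrast, Hirose \cite{Hir26} proved that Hoffman's elements span over the ring $\Z_{(2)}$ of fractions with odd denominator.

In this paper, we study Theorem \ref{thm:Yasuda} over $\Z$. Let $\cL_k$ and $\cL_k^S$ be the $\Z$-modules spanned by the MZVs and by the $*$-SMZVs of weight $k$, respectively, and put
\[
\cL_k^+=\sum_{0<i<k}\cL_i\,\cL_{k-i}.
\]
Both $\cL_k^+$ and $\cL_k^S$ lie in $\cL_k$ (see Lemma \ref{lem:compare}). Let $D_k$ be the least positive integer with $D_k\cL_k\subset\cL_k^S$.

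\begin{thm}\label{thm:main}
Let $k\geq2$.
\begin{enumerate}
\item If $k$ is not a power of an odd prime, then $\cL_k=\cL_k^S+\cL_k^+$. If $k$ is a power of an odd prime $p$, then $\cL_k/(\cL_k^S+\cL_k^+)$ is killed by $p$ and is generated by $\zeta(p)^{k/p}/(k/p)!$.
\item The $\Z$-module $\cL_k$ is spanned by the products of weight $k$ of the form
\[
\zeta_S^*(\bk)\prod_{p:\ \mathrm{odd\ prime}}\frac{\zeta(p)^{n_p}}{n_p!}\qquad(n_p\geq0).
\]
\item The integer $D_k$ divides the odd part of $k!$. In particular, Theorem \ref{thm:Yasuda} holds over $\Z_{(2)}$.
\end{enumerate}
\end{thm}

The proof also shows that $\frac1k\Z$ in Theorem \ref{thm:Kina} can be replaced by $\Z$ if $k$ is not a prime power, and by $\frac1p\Z$ if $k$ is a power of a prime $p$, with the same conditions on the depths.

Some denominators are necessary, since $\cL_3=\Z\zeta(3)$ and $\cL_3^S=3\Z\zeta(3)$. In general, lower bounds for real numbers depend on open questions of linear independence. We therefore state them for motivic MZVs \cite{Bro12}, indicated by a superscript $\mot$. Theorem \ref{thm:main} holds in that setting as well.

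\begin{thm}\label{thm:sharp}
Let $k\geq2$, and let $p$ be an odd prime.
\begin{enumerate}
\item If $k$ is a power of $p$, then $\cL_k^{\mot}/(\cL_k^{S,\mot}+\cL_k^{+,\mot})$ has order exactly $p$.
\item Suppose that $k<p(p-1)$. Then $\ord_pD_k^{\mot}\geq\ord_p(k!)-1$. If moreover the remainder of $k$ on division by $p$ is not $1$, $2$ or $4$, then $\ord_pD_k^{\mot}=\ord_p(k!)$.
\item We have $\frac12k\log k-O(k)\leq\log D_k^{\mot}\leq k\log k$.
\end{enumerate}
\end{thm}

Thus the motivic quotient modulo products is determined in every weight. We do not determine $D_k^{\mot}$ completely: its order remains open at the odd primes with $p(p-1)\leq k$, and we give it only up to $1$ for the three exceptional remainders.

Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}. It rests on the observation that moving the first letter of an iterated integral to the end changes its value by one SMZV, up to sign and products. In Section \ref{sec:explicit}, the same observation gives a closed formula for Theorem \ref{thm:Kina} in every depth. In Section \ref{sec:sharp}, we prove Theorem \ref{thm:sharp} using $p$-adic MZVs.

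\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Preparation for the proof}

We use words in two letters $x,y$, and identify $\bk$ with $w_{\bk}=yx^{k_1-1}\cdots yx^{k_r-1}$. For a word $w$, let $|w|$ be its length, $\overleftarrow{w}$ its reversal, and $\widetilde w$ the word obtained by exchanging $x$ and $y$. The depth of $w$ is its number of letters $y$.

Let $Z$ be the shuffle homomorphism with $Z(x)=Z(y)=0$ and $Z(w_{\bk})=\zeta(\bk)$ for admissible $\bk$. Then $Z(w_{\bk})=\zeta^{\sh}(\bk)$ for all $\bk$. The regularization formulas (cf.\ \cite{IKZ06})
\begin{equation}\label{eq:reg}
Z(x^nyv)=(-1)^nZ\bigl(y(x^n\sh v)\bigr),\qquad Z(vxy^n)=(-1)^nZ\bigl((v\sh y^n)x\bigr)
\end{equation}
show that $Z(w)$ is a $\Z$-linear combination of MZVs of weight $|w|$ and of the same depth as $w$.

Put $\bZ(w)=(-1)^{|w|}Z(\overleftarrow w)$. For a nonempty word $w$, the shuffle antipode relation reads
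\begin{equation}\label{eq:antipode}
Z(w)+\bZ(w)+A(w)=0,\qquad\text{where}\quad A(w)=\sum_{\substack{w=uv\\ u,v\neq\emptyset}}Z(u)\bZ(v).
\end{equation}
The duality relation reads
\begin{equation}\label{eq:duality}
Z(\widetilde w)=(-1)^{|w|}\bZ(w),\qquad \bZ(\widetilde w)=(-1)^{|w|}Z(w).
\end{equation}
It holds for all words, because both sides are shuffle homomorphisms that vanish at $x$ and $y$ and agree on a set of generators for the remaining words, by the duality of convergent MZVs. Finally, \eqref{eq:def} can be written as
\begin{equation}\label{eq:adjoint}
\zeta_S^{\sh}(\bk)=\sum_{w_{\bk}y=uyv}Z(u)\bZ(v).
\end{equation}
This is the adjoint description of SMZVs used by Jarossay \cite{Jar14}.

The next lemma is the comparison of the two regularizations in \cite{KZ} (see also \cite{BR26}). We repeat the argument in order to keep track of integrality.

\begin{lem}\label{lem:compare}
Let $\bk$ have weight $k\geq1$. If $\bk\neq(\{1\}^k)$, then $\zeta_S^*(\bk)-\zeta_S^{\sh}(\bk)\in\cL_k^+$. Moreover, $\zeta_S^{\sh}(\{1\}^k)=0$, while $\zeta_S^*(\{1\}^k)$ equals $(-1)^{k/2}\zeta(\{2\}^{k/2})$ for even $k$ and $0$ for odd $k$.
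\end{lem}

\begin{proof}
For admissible $\mathbf a$, put $G^\bullet_{\mathbf a}(t)=\sum_{j\geq0}\zeta^\bullet(\mathbf a,\{1\}^j)t^j$. The regularization theorem of \cite{IKZ06} gives
\[
G^*_{\mathbf a}(t)=\exp\Bigl(-\sum_{n\geq2}\frac{\zeta(n)}{n}(-t)^n\Bigr)G^{\sh}_{\mathbf a}(t).
\]
Group the terms of \eqref{eq:def} by the maximal string of ones containing the cut. Then
\[
\zeta_S^\bullet(\bk)=\sum_{\bk=(\mathbf a,\{1\}^h,\overleftarrow{\mathbf b})}(-1)^{\wt(\mathbf b)}\,[t^h]\,G^\bullet_{\mathbf a}(t)G^\bullet_{\mathbf b}(-t),
\]
where $\mathbf a,\mathbf b$ are admissible, $h\geq0$, and $[t^h]$ extracts a coefficient. Passing from $\sh$ to $*$ multiplies each product of series by
\[
\exp\Bigl(-\sum_{n\geq1}\frac{\zeta(2n)}{n}t^{2n}\Bigr)=\sum_{j\geq0}(-1)^j\zeta(\{2\}^j)t^{2j}.
\]
If $\bk\neq(\{1\}^k)$, then $h<k$, so the terms with $j\geq1$ lie in $\cL_k^+$. If $\bk=(\{1\}^k)$, then $\mathbf a$ and $\mathbf b$ are empty and $G^{\sh}_{\emptyset}=1$, which gives the stated values.
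\end{proof}

In particular, $\cL_k^S\subset\cL_k$, and every $\sh$-SMZV of weight $k$ lies in $\cL_k^S+\cL_k^+$.

\subsection{Rotation of words}

For a letter $a$, put $\rho(aw')=w'a$. For a word $w$ of length $k\geq2$, define a signed SMZV $\sigma(w)$ and a sum of products $P(w)$ by
\begin{align*}
\sigma(w)&=\zeta_S^{\sh}(w), & P(w)&=A(w'y)-\sum_{w'=uyv}Z(yu)\bZ(vy) &&\text{if }w=yw',\\
\sigma(w)&=(-1)^{k-1}\zeta_S^{\sh}(\widetilde w), & P(w)&=-A(xw')+\sum_{w'=uxv}\bZ(xu)Z(vx) &&\text{if }w=xw'.
\end{align*}

\begin{lem}\label{lem:rotation}
We have $Z(w)-Z(\rho w)=\sigma(w)+P(w)$.
\end{lem}

\begin{proof}
If $w=yw'$, we separate the two extreme terms of \eqref{eq:adjoint} and obtain
\[
\zeta_S^{\sh}(w)=Z(yw')+\bZ(w'y)+\sum_{w'=uyv}Z(yu)\bZ(vy).
\]
If $w=xw'$, the same formula for $\widetilde w$, together with \eqref{eq:duality}, gives
\[
(-1)^k\zeta_S^{\sh}(\widetilde w)=\bZ(xw')+Z(w'x)+\sum_{w'=uxv}\bZ(xu)Z(vx).
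\]
Eliminating $\bZ(w'y)$ and $\bZ(xw')$ by \eqref{eq:antipode} proves the lemma.
\end{proof}

For $0<d<k$, let $\cM_{k,d}$ be the $\Z$-module spanned by the $\sh$-SMZVs of weight $k$ and depth $d$ or $k-d$, and by the products $Z(u)Z(v)$ with $u,v$ nonempty and $uv$ of length $k$ and depth $d$.

\begin{prop}\label{prop:binomial}
The values $Z(w)$ of all words $w$ of length $k$ and depth $d$ are congruent modulo $\cM_{k,d}$. Moreover, $\binom ki Z(w)\in\cM_{k,d}$ for $0<i<k$.
\end{prop}

\begin{proof}
All congruences in this proof are modulo $\cM_{k,d}$. Lemma \ref{lem:rotation} gives $Z(w)\equiv Z(\rho w)$. Write $w=av$ with $a$ a letter. Rotating each term of $a\sh v$ until the inserted letter comes first, we obtain
\[
0=Z(a)Z(v)=\sum_{v=v_1v_2}Z(v_1av_2)\equiv Z(av)+\sum_{i=0}^{k-2}Z\bigl(a\,\rho^i(v)\bigr).
\]
The last sum is unchanged when $v$ is replaced by $\rho(v)$. Hence $Z(av)\equiv Z(a\,\rho(v))$. For $v=bv'$ with $b$ a letter, this gives
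\[
Z(abv')\equiv Z(av'b)\equiv Z(bav').
\]
The rotation and the transposition of the first two positions generate the symmetric group, so the first assertion follows.

Now write $w=uv$ with $|u|=i$. The shuffle $u\sh v$ is a sum of $\binom ki$ words of length $k$ and depth $d$. Therefore $\binom kiZ(w)\equiv Z(u)Z(v)\equiv0$.
\end{proof}

Recall that
\begin{equation}\label{eq:gcd}
\gcd_{0<i<k}\binom ki=\begin{cases}p&\text{if $k$ is a power of a prime $p$},\\ 1&\text{otherwise}.\end{cases}
\end{equation}
Thus Proposition \ref{prop:binomial} gives the improvement of Theorem \ref{thm:Kina} stated in the introduction.

\subsection{Proof of Theorem \ref{thm:main}}

We first consider the divided powers. Permuting $n$ copies of the word $yx^{p-1}$ acts freely on their shuffles and does not change the resulting word. Hence $\zeta(p)^n/n!$ is a sum of
\begin{equation}\label{eq:count}
\frac{(pn)!}{n!\,(p!)^n}
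\end{equation}
MZVs of weight $pn$ and depth $n$. In particular, it lies in $\cL_{pn}$. The number \eqref{eq:count} is prime to $p$, since $\ord_p((pn)!)=n+\ord_p(n!)$.

\begin{proof}[Proof of (1)]
Put $Q_k=\cL_k/(\cL_k^S+\cL_k^+)$. By Lemma \ref{lem:compare} and Proposition \ref{prop:binomial}, all MZVs of weight $k$ and depth $d$ have the same class $c_d\in Q_k$, and $Q_k$ is killed by \eqref{eq:gcd}. We may therefore assume that $k$ is a power of a prime $p$, possibly $p=2$. Then $Q_k$ is an $\F_p$-vector space spanned by $c_1,\dots,c_{k-1}$.

We claim that $c_{k/p}$ spans $Q_k$. This is clear for $k=2$, so let $k\geq3$. Then $k/p\leq k-2$. Let $\lambda\colon Q_k\to\F_p$ be linear with $\lambda(c_{k/p})=0$, and put
\[
f(X)=\sum_{d=1}^{k-2}\lambda(c_d)X^d.
\]
If $r,s\geq1$ and $r+s\leq k-2$, there are admissible indices of depths $r$ and $s$ with total weight $k$. The number of terms of depth $d$ in their stuffle product is the coefficient of $X^rY^s$ in $(X+Y+XY)^d$. Since products vanish in $Q_k$, we obtain
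\begin{equation}\label{eq:additive}
f(X+Y+XY)\equiv f(X)+f(Y)\pmod{(X,Y)^{k-1}}.
\end{equation}

Suppose that $f\neq0$, and let $m$ be its lowest degree. By \eqref{eq:additive}, we have $(X+Y)^m=X^m+Y^m$, so $m$ is a power of $p$ (possibly $1$). As $m<k$ and $m\neq k/p$, we get $pm\leq k/p\leq k-2$. On the other hand, iterating \eqref{eq:additive} gives
\[
f(X^p)=f\bigl((1+X)^p-1\bigr)\equiv pf(X)=0\pmod{X^{k-1}},
\]
which is a contradiction. Thus $f=0$. Duality gives $c_{k-1}=c_1$, so $\lambda=0$, and the claim follows.

If $p=2$, then $c_{k/2}$ is the class of $\zeta(\{2\}^{k/2})=\pm\zeta_S^*(\{1\}^k)$, and hence $Q_k=0$. If $p$ is odd, then the class of $\zeta(p)^{k/p}/(k/p)!$ is a unit multiple of $c_{k/p}$ by \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of (2) and (3)]
The $*$-SMZVs satisfy the stuffle product formula \cite{KZ}, so $\cL_i^S\cL_j^S\subset\cL_{i+j}^S$. Also, a product of two divided powers of $\zeta(p)$ is an integer multiple of a divided power. The $\Z$-span of the elements in (2), taken over all weights, is therefore closed under multiplication. Now (2) follows from (1) by induction on $k$, starting from $\cL_0=\Z$ and $\cL_1=0$.

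Let $N_k$ be the odd part of $k!$, and let $e_k$ be the odd part of \eqref{eq:gcd}. By (1), we have $e_k\cL_k\subset\cL_k^S+\cL_k^+$. For $0<i<k$, the integer $e_k$ divides $\binom ki$, so $N_iN_{k-i}$ divides $N_k/e_k$. By induction on $k$, we conclude that
\[
N_k\cL_k\subset\cL_k^S+\sum_{0<i<k}(N_i\cL_i)(N_{k-i}\cL_{k-i})\subset\cL_k^S.\qedhere
\]
\end{proof}

For later use, we note that the induction proving (2), carried out over $\Z_{(p)}$ for an odd prime $p$, gives
\begin{equation}\label{eq:local}
\Z_{(p)}\cL_k=\sum_{0\leq n\leq k/p}\Z_{(p)}\,\cL^S_{k-pn}\,\frac{\zeta(p)^n}{n!}.
\end{equation}

\begin{remark}
The proofs in \cite{Yas16} and \cite{Kin26} use generating functions in commuting variables and a differential identity, which forces a division by $k$. The idea of bringing in duality is due to Kina, who uses it through a theorem of Hirose \cite{Hir24}. Here duality is applied directly to words, which permits the rotation of both letters. The role of \eqref{eq:gcd} is the same as in Lazard's theory of formal group laws \cite{Laz55}.
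\end{remark}

\section{An explicit expression in every depth}\label{sec:explicit}

Summing Lemma \ref{lem:rotation} over all rotations gives a formula with only $k-1$ SMZVs.

\begin{thm}\label{thm:explicit}
For every word $w$ of length $k\geq2$, we have
\[
k\,Z(w)=\sum_{i=0}^{k-2}(k-1-i)\bigl(\sigma(\rho^iw)+P(\rho^iw)\bigr)-\sum_{\substack{w=u_1vu_2\\ u_1,v\neq\emptyset}}Z(u_2u_1)\bZ(v).
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:rotation}, the first sum equals $kZ(w)-\sum_{i=0}^{k-1}Z(\rho^iw)$. It remains to prove
\begin{equation}\label{eq:cyclic}
\sum_{\substack{w=u_1vu_2\\ u_1\neq\emptyset}}Z(u_2u_1)\bZ(v)=0,
\end{equation}
since the terms with $v=\emptyset$ are exactly the $Z(\rho^iw)$.

Take distinct letters $t_1,\dots,t_k$, and let $\iota$ replace $t_i$ by the $i$-th letter of $w$. The series $\Psi=\sum_vZ(\iota v)v$, summed over all words in the $t_i$, is group-like, and its inverse is $\sum_v\bZ(\iota v)v$. Let $\delta$ be the derivation with $\delta t_1=t_1$ and $\delta t_i=0$ for $i>1$. Then $(\delta\Psi)\Psi^{-1}$ is primitive, hence a Lie series. Its part of degree $k\geq2$ is a sum of commutators, so its coefficients at the $k$ rotations of $t_1\cdots t_k$ add up to zero.

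The coefficient at one rotation is the sum of $Z(\iota u)\bZ(\iota v)$ over its factorizations $uv$ in which $u$ contains $t_1$. Writing $u=u_2u_1$, where $u_1$ begins with $t_1$, we obtain \eqref{eq:cyclic}.
\end{proof}

\begin{example}
For $w=yxyxx$, the values $P(\rho^iw)$ for $i=0,1,2,3$ are $0,1,0,-2$ times $\zeta(2)\zeta(3)$, and the last sum in Theorem \ref{thm:explicit} vanishes. Thus
\[
5\zeta(2,3)=4\zeta_S^{\sh}(2,3)+3\zeta_S^{\sh}(2,1,2)+2\zeta_S^{\sh}(3,2)+\zeta_S^{\sh}(1,2,2)+\zeta(2)\zeta(3).
\]
For composite $k$, Theorem \ref{thm:main} gives a smaller denominator than $k$. For instance, in weight $4$ we have
\[
\zeta(1,3)=-\zeta_S^*(1,3)-\zeta_S^*(1,1,1,1).
\]
\end{example}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\subsection{Preparation for the proof}

Sections \ref{sec:proof} and \ref{sec:explicit} use only duality and the regularized double shuffle relations. These hold in the algebra $\mathcal H$ of motivic MZVs (see \cite{Bro12,Fur11}), so the results above are valid there.

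Let $\bH=\mathcal H/\zeta^{\mot}(2)\mathcal H$, and let $\bL_k$ and $\bL_k^S$ be the images of $\cL_k^{\mot}$ and $\cL_k^{S,\mot}$. In this section, $\zeta$ and $Z$ take values in $\bH$, where the two kinds of SMZVs coincide. For $j\geq0$, the weight $j$ part $\bH_j$ is zero exactly when $j\in\{1,2,4\}$ \cite{Bro12}. All spaces of negative weight are zero.

Put $\Phi=\sum_wZ(w)w$, and let $T$ be the continuous algebra automorphism of $\bH\langle\!\langle x,y\rangle\!\rangle$ with $T(x)=x$ and $T(y)=\Phi y\Phi^{-1}$. We write $[w]$ for the coefficient of $w$. The algebra $\bH$ is a graded Hopf algebra whose coproduct is dual to the composition of such automorphisms (\cite{DG05}, \cite[Section 2]{Bro12}). Explicitly,
\begin{equation}\label{eq:coproduct}
\Delta Z(w)=\sum_v[w]\bigl(T(v)\Phi\bigr)\otimes Z(v),\qquad
\Delta\bigl([w]T(y)\bigr)=\sum_v[w]T(v)\otimes[v]T(y).
\end{equation}
In particular, $\Delta\bL_k\subset\sum_i\bL_i\otimes\bL_{k-i}$, and $\zeta(n)$ is primitive.

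For indices $\bk,\bm$ and $l\geq0$, put
\[
h(\bk,l)=[w_{\bk}yx^l]\,T(y),\qquad t(\bk,\bm,l)=[w_{\bk}yx^l]\,T(w_{\bm}y).
\]
These lie in $\bL_{\wt(\bk)+l}$ and $\bL_{\wt(\bk)+l-\wt(\bm)}$, respectively. By \eqref{eq:adjoint}, $h(\bk,0)$ is the SMZV of index $\bk$. Since $T(x)=x$, the second formula in \eqref{eq:coproduct} gives
\begin{equation}\label{eq:coaction}
\Delta h(\bk,l)=\sum_{j=0}^{l}\sum_{\bm}t(\bk,\bm,j)\otimes h(\bm,l-j).
\end{equation}

From now on, $p$ is an odd prime. Put
\[
g(k)=\max_{l\geq0}\bigl(\ord_p((k+l)!)-l\bigr).
\]
The function $g$ is nondecreasing. Its definition and Legendre's bound $\ord_p(n!)\leq(n-1)/(p-1)$ for $n\geq1$ give
\begin{equation}\label{eq:g}
g(k+l)-l\leq g(k),\qquad g(k)\leq\frac{k-1}{p-1}\quad(k\geq1),\qquad g(np)=n\quad(0\leq n\leq p-1).
\end{equation}

We need two known properties of Deligne's $p$-adic MZVs. Let $F\colon\bH\to\Q_p$ be the $\Q$-algebra homomorphism that they define, normalized so that $F(\zeta(k))$ is the $p$-adic $L$-value $L_p(k,\omega^{1-k})$.

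\begin{thm}[\cite{Cha17} for (1), \cite{Jar15} for (2); see also \cite{Ros19}]\label{thm:padic}
We have the following.
\begin{enumerate}
\item For every $k$, we have $p^kF(\bL_k)\subset\sum_{n\geq k}\frac{p^n}{n!}\Z_p$, that is, $F(\bL_k)\subset p^{-g(k)}\Z_p$.
\item For every index $\bk=(k_1,\dots,k_r)$, we have
\[
\sum_{l\geq0}p^lF(h(\bk,l))=\sum_{0<n_1<\dots<n_r<p}\frac1{n_1^{k_1}\cdots n_r^{k_r}}.
\]
\end{enumerate}
\end{thm}

The bound in (1) is often stated for the $p$-adic MZVs defined by Coleman integration. It passes to $p^kF$ by induction on $k$, using the comparison formula in \cite{Fur07} and the multiplicativity of the ideals in (1). The identity (2) was conjectured by Akagi, Hirose and Yasuda. Expanding $h(\bk,l)$ by \eqref{eq:reg} gives its usual form with binomial coefficients.

\begin{lem}\label{lem:alpha}
The number $\alpha=F(\zeta(p))$ satisfies $\ord_p\alpha=-1$.
\end{lem}

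\begin{proof}
Apply Theorem \ref{thm:padic} (2) to $\bk=(p-1)$. Since $\zeta(p-1)=0$ in $\bH$, we obtain
\[
\sum_{l\geq1}\binom{p+l-2}{l}p^lF(\zeta(p-1+l))=\sum_{0<n<p}n^{1-p}\equiv-1\pmod p.
\]
For $l\geq2$, we have $g(p-1+l)<l$ by \eqref{eq:g}, so the $l$-th term lies in $p\Z_p$. Hence the first term $(p-1)p\alpha$ is a unit.
\end{proof}

\subsection{The quotient modulo products}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (1)]
Put $\nu=\ord_p(k!)=(k-1)/(p-1)>0$. By \eqref{eq:g}, we have
\[
g(i)+g(k-i)<\nu\quad(0<i<k),\qquad g(k+l)-l<\nu\quad(l\geq1).
\]
By Theorem \ref{thm:padic}, the first inequality shows that $F$ has order greater than $-\nu$ on products of weight $k$. The second shows the same for the SMZVs $h(\bk,0)$ of weight $k$. On the other hand, for $n=k/p$, the order of $F(\zeta(p)^n/n!)$ is $-n-\ord_p(n!)=-\nu$. Thus the quotient is nonzero, and it has order $p$ by Theorem \ref{thm:main} (1).
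\end{proof}

\subsection{The least common denominator}

By a functional we mean a $\Q$-linear map $\bH\to\Q_p$. The product of two functionals is $\mu\lambda=(\mu\otimes\lambda)\circ\Delta$. The values of $F$ on SMZVs need not be integral. We shall modify $F$ so that they become integral in weight $np$, while keeping its values on the powers of $\zeta(p)$.

\begin{definition}
A functional $\lambda$ is \emph{good} if
\begin{enumerate}
\item[(a)] $\lambda(1)=1$, and $\lambda(\zeta(p)z)=\alpha\lambda(z)$ for all $z\in\bH$;
\item[(b)] $\lambda(\bL_k)\subset p^{-g(k)}\Z_p$ for all $k$;
\item[(c)] $\sum_{l\geq0}p^l\lambda(h(\bk,l))\in\Z_p$ for all indices $\bk$.
\end{enumerate}
\end{definition}

The series in (c) converges by (b) and \eqref{eq:g}. Theorem \ref{thm:padic} shows that $F$ is good.

\begin{lem}\label{lem:modify}
Let $\lambda$ be good. Let $\mu$ be a functional supported in a single weight $i>0$, with $\mu(\bL_i)\subset\Z_p$ and $\mu(\zeta(p)\bH)=0$. Then $\lambda-\mu\lambda$ is good. It agrees with $\lambda$ in weights less than $i$, and with $\lambda-\mu$ in weight $i$.
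\end{lem}

\begin{proof}
The last assertion follows from $\lambda(1)=1$. Since $\zeta(p)$ is primitive and $\mu$ kills its multiples, we have
\begin{equation}\label{eq:eigen}
(\mu\lambda)(\zeta(p)z)=\alpha\,(\mu\lambda)(z),
\end{equation}
which gives (a). Condition (b) follows from $(\mu\lambda)(\bL_k)\subset\Z_p\lambda(\bL_{k-i})$ and the monotonicity of $g$. For (c), formula \eqref{eq:coaction} gives
\[
\sum_{l\geq0}p^l(\mu\lambda)(h(\bk,l))=\sum_{j\geq0}p^j\sum_{\wt(\bm)=\wt(\bk)+j-i}\mu(t(\bk,\bm,j))\sum_{l\geq0}p^l\lambda(h(\bm,l))\in\Z_p.
\]
The rearrangement is allowed because the general term on the right has order at least $j+l-g(\wt(\bk)+j+l)$, which tends to infinity with $j+l$.
\end{proof}

\begin{prop}\label{prop:functional}
For $0\leq n\leq p-2$, there is a good functional $\lambda$ with $\lambda(\bL^S_{np})\subset\Z_p$.
\end{prop}

\begin{proof}
For a good $\lambda$, let $a_k$ and $b_k$ be the maxima of $-\ord_p\lambda(z)$ over $z\in\bL_k^S$ and over $z\in\bL_k$, respectively. Thus $b_k=-\infty$ means that $\lambda$ vanishes in weight $k$. Condition (c) gives
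\begin{equation}\label{eq:a}
a_k\leq\max\Bigl(0,\ \max_{l\geq1}(b_{k+l}-l)\Bigr).
\end{equation}
For $k<p^2$, the factorials in \eqref{eq:local} are prime to $p$, so $\bL_k\subset\Z_{(p)}\bL_k^S+\Z_{(p)}\zeta(p)\bL_{k-p}$. By (a) and Lemma \ref{lem:alpha},
\begin{equation}\label{eq:b}
b_k\leq\max(a_k,\ b_{k-p}+1)\qquad(k<p^2).
\end{equation}
Put $e(n,j)=n+j+1-p$. For $0\leq n\leq p-2$ and $0\leq j\leq p$, condition (b) and \eqref{eq:g} give
\begin{equation}\label{eq:tail}
b_{np+j+l}-l\leq g((n+1)p)-(p-j)=e(n,j)\qquad(l\geq p-j).
\end{equation}

We construct, by induction on $n=-1,0,\dots,p-2$, a good $\lambda$ with the following property.
\begin{quote}
$(\mathrm P_n)$\quad For $1\leq j\leq p$, we have $b_{np+j}\leq e(n,j)$, and $b_{np+j}=-\infty$ whenever $e(n,j)<0$.
\end{quote}
Every good functional satisfies $(\mathrm P_{-1})$, since $b_0=0$.

Let $n\geq0$. We first show that every good functional satisfying $(\mathrm P_{n-1})$ also satisfies
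\begin{equation}\label{eq:block}
b_{np+j}\leq\max(0,e(n,j))\qquad(1\leq j\leq p).
\end{equation}
We use descending induction on $j$. For $l\geq1$, we have $b_{np+j+l}-l\leq\max(0,e(n,j))$. This follows from \eqref{eq:tail} if $j+l\geq p$, and from the case $j+l$ of \eqref{eq:block} otherwise. Hence $a_{np+j}\leq\max(0,e(n,j))$ by \eqref{eq:a}. Since $b_{(n-1)p+j}+1\leq e(n,j)$ by $(\mathrm P_{n-1})$, inequality \eqref{eq:b} gives \eqref{eq:block}.

Now start with a good $\lambda$ satisfying $(\mathrm P_{n-1})$, and run through the $j\geq1$ with $e(n,j)<0$ in increasing order. At each step, let $\mu$ be the component of the current $\lambda$ in weight $np+j$. By \eqref{eq:block}, we have $\mu(\bL_{np+j})\subset\Z_p$. By $(\mathrm P_{n-1})$, the functional $\lambda$ vanishes in weight $(n-1)p+j$, so (a) shows that $\mu$ kills $\zeta(p)\bH$. Replace $\lambda$ by $\lambda-\mu\lambda$. By Lemma \ref{lem:modify}, the new functional is good, vanishes in weight $np+j$, and is unchanged in lower weights. It therefore still satisfies $(\mathrm P_{n-1})$, and hence \eqref{eq:block}. After the last step, $(\mathrm P_n)$ holds.

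Finally, $(\mathrm P_n)$ and the case $j=0$ of \eqref{eq:tail} give $b_{np+l}-l\leq n+1-p<0$ for all $l\geq1$. Hence $a_{np}\leq0$ by \eqref{eq:a}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (2) and (3)]
We claim that $p^n$ divides $D_k^{\mot}$ whenever
\begin{equation}\label{eq:condition}
k=np+j,\qquad 0\leq n\leq p-2,\qquad \bH_j\neq0,\qquad \bH_{j-p}=0.
\end{equation}
The group $\bL_j$ is free of positive finite rank. We can therefore choose $z\in\bL_j$ and a functional $\mu$ supported in weight $j$ with $\mu(\bL_j)\subset\Z$ and $\mu(z)=1$. It kills $\zeta(p)\bH$, because $\bH_{j-p}=0$. Take $\lambda$ as in Proposition \ref{prop:functional}. By \eqref{eq:coaction} with $l=0$, we have
\[
(\mu\lambda)(\bL_k^S)\subset\Z_p\,\lambda(\bL_{np}^S)\subset\Z_p.
\]
On the other hand, \eqref{eq:eigen} holds for this $\mu$ as well, so $(\mu\lambda)(\zeta(p)^nz)=\alpha^n$. Since $D_k^{\mot}\zeta(p)^nz\in\bL_k^S$, we obtain $D_k^{\mot}\alpha^n\in\Z_p$, and the claim follows.

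Let $k<p(p-1)$, and write $k=np+j$ with $0\leq j<p$. Then $n=\ord_p(k!)\leq p-2$. If $j\notin\{1,2,4\}$, then \eqref{eq:condition} holds, and Theorem \ref{thm:main} (3) gives the opposite inequality. If $j\in\{1,2,4\}$, we may assume that $n\geq2$. Then $p\geq5$, and \eqref{eq:condition} holds for the pair $(n-1,j+p)$. This proves (2).

By (2) and the estimates of Mertens and Chebyshev,
\[
\log D_k^{\mot}\geq\sum_{\sqrt k+1<p\leq k}\Bigl(\frac kp-2\Bigr)\log p=\frac12k\log k+O(k).
\]
The upper bound in (3) follows from $D_k^{\mot}\leq k!$.
\end{proof}

\end{document}
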